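\documentclass[leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Critical growth for stochastic Volterra equations]{The critical growth exponent for semilinear stochastic Volterra equations with coercive drift}
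\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{60H15, 60H20, 35B33, 35B44, 35K57, 45K05}
\keywords{Volterra equation, stochastic reaction--diffusion system, memory, multiplicative noise, global existence, critical exponent, blow-up.}

\begin{abstract}
We study reaction--diffusion systems with memory of parabolic type and multiplicative Gaussian noise on a bounded domain in $\R^d$. The drift has growth of order $p$ and obeys the usual one-sided coercivity condition. Without memory this condition excludes explosion for every $p$. We show that memory of any order $\rho\in(1,2)$ creates a finite threshold, namely
$$
p_c=1+\frac{4}{\rho\,\big(d-(d-2)_+\sin\frac{\pi\rho}2\big)}.
$$
For $p<p_c$ the mild solution is global and its supremum norm has moments of all orders. For $p>p_c$ and the Riesz kernel there are admissible drifts for which the solution blows up in finite time, even in the presence of noise. In particular, cubic dissipative systems can blow up for every $\rho>1$ and $d\ge2$. We also show that a scalar equation with pure absorption can blow up if $d\ge2$ and $p>\rho/(\rho-1)$. The main tool for global existence is an energy inequality with a singular weight determined by the sector of the kernel.
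\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the stochastic Volterra system
\begin{equation}\label{eq:problem}
\begin{aligned}
\dd u+\left(A\int_0^t b(t-s)u(s)\,\dd s\right)\dd t&=F(t,x,u)\,\dd t+G(t,x,u)\,\dd W,\quad t>0,\\
u(0)&=u_0 .
\end{aligned}
\end{equation}
The unknown $u(t,x)\in\R^m$ is defined for $x$ in a bounded domain $\cO\subset\R^d$ with smooth boundary, $A=-\Delta$ carries Dirichlet conditions, and $W$ is a sequence of independent Brownian motions. The Laplace transform of $b$ takes its values in a sector of half-angle $(\rho-1)\pi/2$, where $1<\rho<2$. The model case is the Riesz kernel $b(t)=t^{\rho-2}/\Gamma(\rho-1)$, which leads to the heat equation as $\rho\downarrow1$ and to the wave equation as $\rho\uparrow2$.

For globally Lipschitz coefficients, Baeumer, Geissert and Kov\'acs \cite{BGK} proved existence, uniqueness and space-time regularity. Reaction terms, however, are usually polynomials, and the natural hypothesis on them is
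\begin{equation}\label{eq:intro}
v\cdot F(t,x,v)\le C(1+|v|^2),\qquad |F(t,x,v)|\le C(1+|v|^p).
\end{equation}
Our goal is to decide when \eqref{eq:intro} prevents explosion. The answer is expressed by the numbers
\begin{equation}\label{eq:pc}
d_\rho=d-(d-2)_+\sin\frac{\pi\rho}{2},\qquad p_c=1+\frac4{\rho\,d_\rho}.
\end{equation}
In Theorem \ref{thm:global} we prove that for $p<p_c$ the solution is global and that its supremum norm has all moments. No monotonicity of $F$ is needed, and $G$ may grow superlinearly. In Theorem \ref{thm:blow} we prove that the threshold is optimal for the Riesz kernel, for every $d$ and $\rho$. If $p>p_c$, then blow-up occurs for a complex Ginzburg--Landau nonlinearity with a bounded coefficient, and also for a smooth drift which depends on $u$ only. For a suitable smooth drift it occurs with probability close to one under arbitrary bounded multiplicative noise. Finally, Theorem \ref{thm:scalar} shows that for $d\ge2$ and $p>\rho/(\rho-1)$ a positive solution of a scalar equation can blow up although $F(x,u)\asymp-u^p$ for large $u$.

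Two features of \eqref{eq:pc} deserve attention. First, scaling and the $L^2$ energy estimate suggest the exponent $1+4/(\rho d)$. For $d\ge3$ the true threshold is strictly larger. Second, the threshold does not escape to infinity as the memory disappears: $p_c\to3$ as $\rho\downarrow1$ in every dimension $d\ge2$.

Without memory there is no threshold. The maximum principle, or It\^o's formula for $L^q$ norms with large $q$, gives global solutions for polynomial drifts of any degree; see \cite{Cerrai,KvN} and, for superlinear noise, \cite{AV,Salins}. These tools are not available for \eqref{eq:problem}. The resolvent approach of Pr\"uss \cite{pruss} has produced a linear theory \cite{CDP,SV} and global results under Lipschitz or linear growth conditions \cite{BGK,BBF,HK,Zhang}. Another approach enlarges the state space by the history of the solution and works in a Hilbert space \cite{BBT,BDT}. For deterministic equations with power nonlinearities, critical exponents for local solvability in Lebesgue spaces are studied in \cite{dA,dAS}. We are not aware of an earlier bound for \eqref{eq:problem} under \eqref{eq:intro} which goes beyond the $L^2$ scaling, nor of an earlier example of blow-up under \eqref{eq:intro}.

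Our methods have several precedents. Power weights, with an exponent limited by the ellipticity of the system, are classical in the regularity theory of elliptic and parabolic systems \cite{Koshelev}. To prescribe a self-similar function and then read off the equation is the strategy of Pierre and Schmitt \cite{PS} for systems with dissipation of mass and of Tao \cite{Tao} for defocusing wave systems. Spiralling complex profiles were used by Mooney \cite{Mooney} for linear parabolic equations. In \cite{PS} blow-up is caused by unequal diffusion coefficients. Here all components diffuse alike, but at time frequency $\omega$ the memory term acts as a diffusion with coefficient $(i\omega)^{1-\rho}$. A slowly oscillating part of the solution can therefore carry energy towards a point, where a rapidly oscillating part stores it. We combine the two parts by means of the corrugation familiar from the Nash--Kuiper theorem, see \cite{CDS}.

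Section \ref{sec:prelim} fixes the notation and the hypotheses, and states the estimates for convolutions with the resolvent family. Section \ref{sec:mr} begins with the weighted energy estimate, Proposition \ref{prop:energy}, from which global existence and pathwise regularity follow. Blow-up is treated in Subsection \ref{ss:blow} and the scalar equation in Subsection \ref{ss:scalar}. The Appendix contains the smoothing estimates in $L^q$ and the construction of the singular profiles.

\section{Preliminaries}\label{sec:prelim}
Positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cf\le g\le Cf$. Convolution in time over $(0,t)$ is denoted by $*$.

\subsection{Function spaces and stochastic integrals}
We write $\|\cdot\|_q$ for the norm of $L^q=L^q(\cO;\R^m)$, and $E$ for the space of continuous functions $\overline\cO\to\R^m$ which vanish on $\partial\cO$. The eigenpairs of $A$ are $(\lambda_j,e_j)$, with $e_1>0$. The following facts are standard, see \cite{Davies,Ouhabaz}. The kernel of $e^{-tA}$ is nonnegative and bounded by the heat kernel of $\R^d$. In $E$ and in $L^q$, $1<q<\infty$, the operator $A$ is densely defined and invertible, and
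\begin{equation}\label{eq:sect}
\|(\mu+A)^{-1}\|\le C_\varphi|\mu|^{-1},\qquad|\arg\mu|\le\varphi<\pi .
\end{equation}
For $0\le\sigma\le1$ let $E_\sigma$ be the domain of $A^\sigma$ in $E$. Its elements are H\"older continuous of any order below $\min\{1,2\sigma\}$, and
\begin{equation}\label{eq:emb}
\|(1-e^{-\ep A})v\|_\infty\le C\ep^\sigma\|v\|_{E_\sigma},\qquad
\|v\|_{E_\sigma}\le C\|A^sv\|_q\quad\text{if }s>\sigma+\tfrac d{2q}.
\end{equation}

Let $W=(W_k)_{k\ge1}$ be independent Brownian motions with respect to a normal filtration $\{\mathcal F_t\}$ on $(\Omega,\mathcal F,\PP)$. For a sequence $g=(g_k)$ we put $|g|^2=\sum_k|g_k|^2$ and $g\,\dd W=\sum_kg_k\,\dd W_k$. The Burkholder--Davis--Gundy inequality at each $x$, followed by Minkowski's inequality, gives for predictable $g$ and $q\ge2$
\begin{equation}\label{eq:bdg}
\Big\|\int_0^Tg\,\dd W\Big\|_{L^q(\Omega\times\cO)}\le C\Big(\int_0^T\|g(t)\|^2_{L^q(\Omega\times\cO;\ell^2)}\,\dd t\Big)^{1/2}.
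\end{equation}
By the Marcinkiewicz--Zygmund theorem, a bounded operator on $L^q$ extends to $L^q(\cO;\ell^2)$ with comparable norm.

\subsection{Assumptions}
For $1<\rho<2$ we set
$$
\gamma=\rho-1,\qquad\theta=\frac{\pi\gamma}2,\qquad\text{so that}\quad d_\rho=d-(d-2)_+\cos\theta .
$$

\begin{ass}\label{ass:b}
The real kernel $b\in L^1_{\mathrm{loc}}(\R_+)$ has subexponential growth. For $\Re\lambda>0$ we have $\hat b(\lambda)\ne0$,
$$
|\arg\hat b(\lambda)|\le\theta\qquad\text{and}\qquad|\lambda\hat b'(\lambda)|+|\lambda^2\hat b''(\lambda)|\le C|\hat b(\lambda)|.
$$
\end{ass}

In other words, $b$ is sectorial and $2$-regular. Every kernel admitted in \cite{BGK} qualifies, with $\rho$ determined by its sector. This includes $t^{\rho-2}e^{-\eta t}/\Gamma(\rho-1)$, $\eta\ge0$, and also kernels with compact support.

\begin{ass}\label{ass:FG}
The maps $F$ and $G$ are Borel functions on $\R_+\times\cO\times\R^m$ with values in $\R^m$ and $\ell^2(\R^m)$. They are Lipschitz continuous in $v$ on bounded sets, uniformly in $(t,x)$. For some $p>1$ and every $\Lambda>0$,
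\begin{align}
|F(t,x,v)|&\le C(1+|v|^p),\label{eq:growth}\\
v\cdot F(t,x,v)+\Lambda|G(t,x,v)|^2&\le C_\Lambda(1+|v|^2).\label{eq:coer}
\end{align}
\end{ass}

\begin{remark}
Condition \eqref{eq:coer} holds if $F$ satisfies \eqref{eq:intro} and $G$ grows at most linearly. It also holds if $v\cdot F\le C-c|v|^{p+1}$ and $|G|\le C(1+|v|^r)$ with $r<(p+1)/2$. In all cases \eqref{eq:growth} and \eqref{eq:coer} imply
\begin{equation}\label{eq:G}
|G(t,x,v)|\le C(1+|v|)^{(p+1)/2}.
\end{equation}
\end{remark}

\begin{ass}\label{ass:id}
The initial value $u_0$ is $\mathcal F_0$-measurable and belongs to $L^q(\Omega;E)$ for all $q<\infty$.
\end{ass}

\subsection{Resolvent family}
Since $|\arg(\lambda/\hat b(\lambda))|\le\rho\pi/2<\pi$, the linear problem is parabolic in the sense of \cite{pruss}. By \cite[Theorem 3.1]{pruss} it has a bounded, strongly continuous resolvent family $S(t)$ in $E$ and in $L^q$, $1<q<\infty$. Its Laplace transform is $(\lambda+\hat b(\lambda)A)^{-1}$, and $S(t)e_j=s_j(t)e_j$, where
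$$
\dot s_j+\lambda_j\,b*s_j=0,\qquad s_j(0)=1 .
$$
We write $(S\diamond g)(t)=\int_0^tS(t-s)g(s)\,\dd W(s)$. The following estimates are $L^q$ counterparts of those in \cite{BGK}, see also \cite{SV}. They are proved in the Appendix.

\begin{proposition}\label{prop:conv}
Let Assumption \ref{ass:b} hold, and let $T>0$ and $\alpha,\sigma\ge0$. For all sufficiently large $q$,
\begin{align}
\|S*f\|^q_{C^\alpha([0,T];E_\sigma)}&\le C\int_0^T\|f(t)\|_q^q\,\dd t&&\text{if }\alpha+\rho\sigma<1,\label{eq:det}\\
\E\|S\diamond g\|^q_{C^\alpha([0,T];E_\sigma)}&\le C\,\E\int_0^T\big\||g(t)|\big\|_q^q\,\dd t&&\text{if }\alpha+\rho\sigma<\tfrac12.\label{eq:sto}
\end{align}
\end{proposition}

\section{Main results}\label{sec:mr}
Since solutions may explode, we use a local solution concept.

\begin{definition}[Maximal mild solution]
Let $\tau>0$ be a stopping time. Let $u$ be an adapted $E$-valued process which is continuous on $[0,\tau)$, and unbounded there if $\tau<\infty$. Put $\tau_N=\inf\{t<\tau:\|u(t)\|_\infty\ge N\}$, $f_N=1_{[0,\tau_N)}F(\cdot,u)$ and $g_N=1_{[0,\tau_N)}G(\cdot,u)$. We call $u$ a maximal mild solution of \eqref{eq:problem} with lifetime $\tau$ if for every $N$, almost surely,
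\begin{equation}\label{eq:mild}
u(t)=S(t)u_0+(S*f_N)(t)+(S\diamond g_N)(t),\qquad t\le\tau_N .
\end{equation}
\end{definition}

Under Assumptions \ref{ass:b}, \ref{ass:FG} and \ref{ass:id} there is exactly one maximal mild solution, whatever the value of $p$. Indeed, compose $F$ and $G$ with the projection of $\R^m$ onto $\{|v|\le N\}$. By Proposition \ref{prop:conv}, the corresponding Picard map $\Phi$ satisfies
$$
\E\sup_{s\le t}\|\Phi u(s)-\Phi v(s)\|_\infty^q\le C\int_0^t\E\|u(s)-v(s)\|_\infty^q\,\dd s .
$$
So it has a unique fixed point. The same estimate up to a stopping time shows that these fixed points are consistent in $N$, and gives uniqueness.

The key to global existence is that the energy estimate survives the insertion of a singular weight. The next result holds for all $p$.

\begin{proposition}\label{prop:energy}
Let Assumptions \ref{ass:b}, \ref{ass:FG} and \ref{ass:id} hold, let $T>0$, and put
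$$
K(y)=\sup_{t<T\wedge\tau}\int_\cO|x-y|^{d_\rho-d}\,|u(t,x)|^2\,\dd x,\qquad y\in\R^d .
$$
Then $\sup_y\E K(y)^n<\infty$ for every $n\ge1$.
\end{proposition}

\begin{proof}
For $\delta>0$ let $h(x)=(\delta+|x-y|^2)^{-(d-2)_+/2}$ and $w=h^{\cos\theta}$. Then $\Delta h\le0$, and $w\uparrow|x-y|^{d_\rho-d}$ as $\delta\downarrow0$. In particular $\int_\cO w\le C$. Write $(\phi,\psi)_w=\int_\cO w\,\phi\cdot\bar\psi$, with norm $\|\cdot\|_w$. No constant below depends on $y$, $\delta$ or $N$.

{\em Step 1: the numerical range.} We claim that for complex $\phi\in H^2\cap H^1_0$,
\begin{equation}\label{eq:range}
\Re(A\phi,\phi)_w\ge\tan\theta\,|\Im(A\phi,\phi)_w| .
\end{equation}
It suffices to consider one component. Put $\psi=w^{1/2}\phi$ and $X=\frac12\nabla\log w=\frac{\cos\theta}2\nabla\log h$. Integration by parts gives
$$
(A\phi,\phi)_w=\int_\cO(\nabla\psi-X\psi)\cdot(\nabla\bar\psi+X\bar\psi).
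$$
Let $J=\Im(\bar\psi\nabla\psi)/|\psi|$ where $\psi\ne0$, and $J=0$ elsewhere. Then $|\nabla\psi|^2=|\nabla|\psi||^2+|J|^2$ almost everywhere, and so
\begin{equation}\label{eq:form}
(A\phi,\phi)_w=\|\nabla|\psi|\|_2^2+\|J\|_2^2-\|X\psi\|_2^2+2i\int_\cO|\psi|\,X\cdot J .
\end{equation}
Since $\Delta\log h\le-|\nabla\log h|^2$, every real $\varphi\in H_0^1$ satisfies Hardy's inequality
$$
0\le\int_\cO\big|\nabla\varphi-\tfrac12\varphi\nabla\log h\big|^2\le\int_\cO|\nabla\varphi|^2-\tfrac14\int_\cO|\nabla\log h|^2\varphi^2 .
$$
With $\varphi=|\psi|$ this reads $\|X\psi\|_2\le\cos\theta\,\|\nabla|\psi|\|_2$. The real part of \eqref{eq:form} is therefore at least
$$
\|J\|_2^2+\tan^2\theta\,\|X\psi\|_2^2\ge2\tan\theta\,\|J\|_2\|X\psi\|_2,
$$
which proves \eqref{eq:range}.

{\em Step 2: positivity of the memory term.} By \eqref{eq:range}, $(A\phi,\phi)_w$ lies in the sector of half-angle $\pi/2-\theta$. Its product with $\hat b(\lambda)$ thus has nonnegative real part. Let $v\in C([0,t];H^2\cap H_0^1)$ be real, and extend it by zero. For $\ep>0$, Plancherel's theorem on the line $\lambda=\ep+ik$ gives
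$$
\int_0^te^{-2\ep s}(b*Av,v)_w\,\dd s=\frac1{2\pi}\int_\R\Re\big[\hat b(\lambda)\,(A\hat v(\lambda),\hat v(\lambda))_w\big]\,\dd k\ge0 .
$$
The left side remains nonnegative for $\ep=0$.

{\em Step 3: It\^o's formula.} Let $v$ be the right side of \eqref{eq:mild}, and let $P_j$ be the $L^2$ projection onto the first $j$ eigenfunctions. Then $v_j=P_jv$ solves the finite dimensional equation $\dd v_j+b*Av_j\,\dd t=P_jf_N\,\dd t+P_jg_N\,\dd W$. We apply It\^o's formula to $\|v_j\|_w^2$ and discard the memory term by Step 2. As $w$ is bounded, we may then let $j\to\infty$. We obtain $1+\|v(t)\|_w^2\le Y(t)$, where
$$
Y(t)=1+\|u_0\|_w^2+\int_0^t\big(2(v,f_N)_w+\big\||g_N|\big\|_w^2\big)\,\dd s+2\int_0^t(v,g_N\,\dd W)_w .
$$
The quadratic variation of $Y$ has density at most $4Y\||g_N|\|_w^2$. By \eqref{eq:coer}, the drift of $Y^n$ is at most
$$
nY^{n-1}\Big(2(v,f_N)_w+(2n-1)\big\||g_N|\big\|_w^2\Big)\le C_nY^n .
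$$
Hence $e^{-C_nt}Y(t)^n$ is a nonnegative supermartingale, and $\PP(\sup_{t\le T}Y>r)\le C_{n,T}\,r^{-n}$. Since $n$ is arbitrary, all moments of $\sup_{t\le T}Y$ are bounded. It remains to let $N\to\infty$ and $\delta\downarrow0$.
\end{proof}

We can now prove the first half of the main result.

\begin{theorem}[Global existence]\label{thm:global}
Let Assumptions \ref{ass:b}, \ref{ass:FG} and \ref{ass:id} hold with $p<p_c$. Then $\tau=\infty$ almost surely, and
$$
\E\sup_{t\le T}\|u(t)\|_\infty^q<\infty\qquad\text{for all }T,q<\infty .
$$
\end{theorem}

\begin{proof}
{\em Step 1: the large scales.} Because $(p-1)\rho d_\rho<4$, we can choose $0<\sigma<1/\rho$ and $n\ge1$ such that
$$
k=\frac{d_\rho+d/n}4\quad\text{satisfies}\quad\vartheta:=\frac{(p-1)k}\sigma<1 .
$$
Let $\cO'$ be the $1$-neighbourhood of $\cO$ and let $\mathcal K=\|K\|_{L^n(\cO')}^{1/2}$. By Proposition \ref{prop:energy} and Jensen's inequality, $\mathcal K$ has moments of all orders.

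Let $x\in\cO$, $0<\ep\le1$ and $|y-x|\le\sqrt\ep$. The kernel of $e^{-\ep A}$ at $(x,x')$ is at most
$$
C\ep^{-d_\rho/2}\big(\sqrt\ep+|x-x'|\big)^{d_\rho-d}\le C\ep^{-d_\rho/2}|x'-y|^{d_\rho-d},
$$
and its mass is at most one. So $|e^{-\ep A}u(t)(x)|^2\le C\ep^{-d_\rho/2}K(y)$. Averaging over $y$ and using H\"older's inequality, we find
\begin{equation}\label{eq:large}
\|e^{-\ep A}u(t)\|_\infty\le C\ep^{-k}\mathcal K,\qquad t\le T\wedge\tau_N .
\end{equation}

{\em Step 2: the small scales.} Put $r=(p+1)/2$,
$$
M=1+\sup_{t\le T\wedge\tau_N}\|u(t)\|_\infty,\qquad\Xi=\sup_{t\le T}\|(S\diamond g_N)(t)\|_{E_{\sigma/2}} .
$$
The variable $M\le1+N+\|u_0\|_\infty$ has all moments. By \eqref{eq:G} and \eqref{eq:sto},
\begin{equation}\label{eq:Xi}
\|\Xi\|_{L^q(\Omega)}\le C\|M^r\|_{L^q(\Omega)}
\end{equation}
for large $q$. We apply $1-e^{-\ep A}$ to \eqref{eq:mild} and use \eqref{eq:emb}, \eqref{eq:det} and \eqref{eq:large}. This shows that almost surely, for all $\ep\in(0,1]$,
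$$
M\le C\big(1+\|u_0\|_\infty+\ep^{-k}\mathcal K+\ep^\sigma M^p+\ep^{\sigma/2}\Xi\big).
$$
Take $\ep^\sigma=\delta^2M^{1-p}$ with a constant $\delta\in(0,1)$, and multiply by $M^{r-1}$:
$$
M^r\le C\big(M^{r-1}(1+\|u_0\|_\infty)+\delta^{-2k/\sigma}M^{r-1+\vartheta}\mathcal K+\delta^2M^r+\delta\,\Xi\big).
$$
For small $\delta$, Young's inequality yields
$$
M^r\le C\delta\,\Xi+C_\delta\big(1+\|u_0\|_\infty^r+\mathcal K^{r/(1-\vartheta)}\big).
$$
We take $L^q(\Omega)$ norms and decrease $\delta$ so that the first term is absorbed by \eqref{eq:Xi}. Thus $\E M^{rq}\le C$ uniformly in $N$. Consequently $\PP(\tau_N\le T)\to0$, and the moment bound follows by monotone convergence.
\end{proof}

\begin{corollary}[Pathwise regularity]
Under the hypotheses of Theorem \ref{thm:global}, the process $u-S(\cdot)u_0$ belongs to $L^q(\Omega;C^\alpha([0,T];E_\sigma))$ for all $T,q<\infty$ and all $\alpha,\sigma\ge0$ with $\alpha+\rho\sigma<\frac12$.
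\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:global} with \eqref{eq:growth}, \eqref{eq:G} and Proposition \ref{prop:conv}.
\end{proof}

This is the balance between time and space regularity found in \cite{BGK} for globally Lipschitz coefficients, now measured in the supremum norm.

\subsection{Blow-up above the critical exponent}\label{ss:blow}
For the rest of this section $b(t)=t^{\rho-2}/\Gamma(\rho-1)$. We identify $\R^2$ with $\C$. The singularity is first built at the origin of
$$
\mathbb D=\{(t,x)\in\R\times\R^d:t\le0\}\setminus\{(0,0)\}.
$$
Define $R=R(t,x)>0$ on $\mathbb D$ by
\begin{equation}\label{eq:R}
\frac{|t|}R+\frac{|x|^2}{R^\rho}=1 .
\end{equation}
This function is smooth, increases with $|t|$ and $|x|$, and is homogeneous in the sense that $R(\lambda t,\lambda^{\rho/2}x)=\lambda R(t,x)$. Moreover,
\begin{equation}\label{eq:Rt}
|t|\le R\asymp|t|+|x|^{2/\rho},\qquad-1\le R_t=-\Big(\frac{|t|}R+\frac{\rho|x|^2}{R^\rho}\Big)^{-1}\le-\frac1\rho .
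\end{equation}
Let $\cP^\alpha$ be the class of $f\in C^\infty(\mathbb D)$ with $|\partial_t^j\partial_x^kf|\le C_{j,k}R^{\alpha-j-\rho|k|/2}$ for all $j,k$. For instance $R^\alpha\in\cP^\alpha$. Since $R(t-r,x)\asymp R(t,x)+r$ for $r>0$, the fractional integral
$$
I^\nu f(t,x)=\frac1{\Gamma(\nu)}\int_0^\infty r^{\nu-1}f(t-r,x)\,\dd r
$$
maps $\cP^\alpha$ into $\cP^{\alpha+\nu}$ when $\alpha<-\nu<0$. We put
$$
I=I^\gamma,\qquad\cL f=f_t-I\Delta f .
$$
Then $\cL$ maps $\cP^{-\beta}$ into $\cP^{-\beta-1}$ for $\beta>0$. The following result, proved in the Appendix, supplies the singular profiles.

\begin{proposition}\label{prop:profile}
In each of the two cases below there is $U\in\cP^{-\beta}$ such that
\begin{equation}\label{eq:profile}
|U|\ge cR^{-\beta},\qquad\Re(\bar U\cL U)\le-cR^{-2\beta-1}\qquad\text{on }\mathbb D .
\end{equation}
\begin{enumerate}
\item[(a)] $d\ge1$ and $0<\beta<\rho d_\rho/4$. Here $U$ is complex valued.
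\item[(b)] $d\ge2$ and $0<\beta<\rho-1$. Here $U>0$ and $U_t>0$.
\end{enumerate}
\end{proposition}

\begin{theorem}[Blow-up]\label{thm:blow}
Let $d\ge1$, $1<\rho<2$ and $p>p_c$.
\begin{enumerate}
\item[(i)] For every $T>0$ there are bounded complex functions $a,f$ with $\Re a\ge1$ such that the solution of \eqref{eq:problem} with
$$
F(t,x,v)=-a(t,x)|v|^{p-1}v+f(t,x),\qquad G=0,\qquad u_0=0,
$$
has lifetime $T$, and $\|u(t)\|_\infty\asymp(T-t)^{-1/(p-1)}$ as $t\uparrow T$.
\item[(ii)] For all $T,M,\ep>0$ there is $F\in C^\infty(\R\times\R^d\times\R^2;\R^2)$, compactly supported in $(t,x)$ and satisfying \eqref{eq:intro}, with the following property. Whenever $\|u_0\|_\infty\le M$ and $G$ is as in Assumption \ref{ass:FG} with $|G|\le M$, we have $\PP(\tau=T)\ge1-\ep$.
\item[(iii)] For $m=d+4$ there are $F\in C^\infty(\R^m;\R^m)$, independent of $(t,x)$ and satisfying \eqref{eq:intro}, and $u_0\in C_c^\infty(\cO;\R^m)$, such that the solution with $G=0$ has finite lifetime.
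\end{enumerate}
\end{theorem}

\begin{proof}
{\em Step 1: localization.} Let $\beta=1/(p-1)$, so that $\beta<\rho d_\rho/4$ and $\beta p=\beta+1$. Take $U$ from Proposition \ref{prop:profile}(a). Fix $x_0\in\cO$ and translate $U$ and $R$ so that the singular point is $(T,x_0)$. Let $\chi_1$ be smooth and nondecreasing, with $\chi_1(t)=0$ for $t\le T/4$ and $\chi_1(t)=1$ for $t\ge T/2$. Let $0\le\chi_2\in C_c^\infty(\cO)$ equal $1$ near $x_0$. For $t\le T$ put
$$
u_*=\chi_1(t)\chi_2(x)U,\qquad f_*=\cL u_* .
$$
Both functions are smooth away from $(T,x_0)$ and vanish outside $[T/4,T]\times\supp\chi_2$. In particular $f_*=\partial_tu_*+b*Au_*$, and therefore $u_*=S*f_*$ on $[0,T)$. Near $(T,x_0)$ the difference $f_*-\cL U=I((1-\chi_1)\Delta U)$ is bounded. Hence there is $R_0>0$ such that
\begin{equation}\label{eq:local}
|u_*|\asymp R^{-\beta},\quad|f_*|\le CR^{-\beta p},\quad u_*\cdot f_*\le-cR^{-\beta(p+1)}\qquad\text{where }R\le R_0 .
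\end{equation}

{\em Step 2: proof of} (i). Where $R\le R_0$ set $a=-f_*/(|u_*|^{p-1}u_*)$. By \eqref{eq:local}, $|a|\le C$ and $\Re a\ge c$. After multiplying $U$ by a small constant we have $\Re a\ge1$. Set $a=1$ elsewhere and $f=f_*+a|u_*|^{p-1}u_*$, with $f=0$ for $t\ge T$. Then $f$ vanishes where $R\le R_0$, so it is bounded. The maximal solution is $u_*$.

{\em Step 3: proof of} (ii). Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $t\le T$ define
$$
F(t,x,v)=f_*(t,x)\,\chi\big(\delta^{-1}R^\beta|v-u_*(t,x)|\big),\qquad F(T,x_0,v)=0 .
$$
Let $\delta$ be small. If $R\le R_0$ and $F\ne0$, then \eqref{eq:local} gives $|v|\asymp R^{-\beta}$, $v\cdot F\le0$ and $|F|\le C|v|^p$. Where $R>R_0$, the function $F$ is bounded. So \eqref{eq:intro} holds. Moreover, $F$ vanishes near each point $(T,x_0,v)$, and hence it is smooth on the closed half-space $\{t\le T\}$. Extend it smoothly to $t>T$. With a larger constant, \eqref{eq:intro} holds on an open neighbourhood of the half-space. Multiplication by a smooth cutoff then gives \eqref{eq:intro} everywhere and compact support in $(t,x)$.

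Let $u$ be the maximal solution for this $F$, and put $Z=S(\cdot)u_0+S\diamond(1_{[0,\tau)}G(\cdot,u))$. Let $\delta'>0$ be the infimum of $\delta R^{-\beta}$ over $[0,T)\times\cO$. On the event $\sup_{t\le T}\|Z(t)\|_\infty\le\delta'$ we have $F(\cdot,u_*+Z)=f_*$. On this event both $u$ and $u_*+Z$ solve the pathwise equation
$$
v=Z+S*F(\cdot,v)\qquad\text{on }[0,\tau\wedge T).
$$
They coincide, by \eqref{eq:det}, the local Lipschitz property and Gronwall's lemma. As $u_*+Z$ is bounded on compact subintervals of $[0,T)$ and unbounded on $[0,T)$, we get $\tau=T$. By \eqref{eq:sto}, the event has probability at least $1-CM/\delta'$. Finally, replacing $F$ by $\Lambda F(t,x,v/\Lambda)$ and $u_*$ by $\Lambda u_*$ multiplies $\delta'$ by $\Lambda$, and we take $\Lambda$ large.

{\em Step 4: proof of} (iii). We add $d+2$ components which solve the linear equation and record $(t,x)$. Let $\zeta\in C_c^\infty(\cO;\R^{d+2})$ be $(1,x-x_0,|x-x_0|^2)$ times a cutoff equal to $1$ near $x_0$. We have $S(t)=\mathcal E_\rho(-t^\rho A)$, where the Mittag-Leffler function $\mathcal E_\rho$ and all its derivatives are bounded on $(-\infty,0]$. Hence $S(t)\zeta(x)=\Psi(t^\rho,x)$ with $\Psi\in C^\infty([0,\infty)\times\overline\cO)$.

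The function $\Psi(0,\cdot)=\zeta$ takes the value $z_0=(1,0,0)$ only at $x_0$. At $(0,x_0)$ the derivative of $\Psi$ in its first variable is $(0,0,2d)/\Gamma(1+\rho)$, so $\Psi$ is an immersion there. By the inverse function theorem and compactness, there are a ball $\mathcal B$ about $z_0$ and a smooth map $\Pi=(\Pi_0,\Pi_1):\mathcal B\to\R\times\R^d$ such that $\Pi(\Psi(s,x))=(s,x)$ whenever $s\ge0$ is small and $\Psi(s,x)\in\mathcal B$.

Let $\chi_0\in C_c^\infty(\mathcal B;[0,1])$ equal $1$ near $z_0$. Choose $T$ and $\supp\chi_2$ so small that the preceding statement applies to $s\le T^\rho$, and that $\chi_0(\Psi(t^\rho,x))=1$ on $[0,T]\times\supp\chi_2$. With $F$ from Step 3 and $\Lambda=1$, put
$$
\tilde F(v,z)=\Big(\chi_0(z)\,F\big(\Pi_0(z)_+^{1/\rho},\Pi_1(z),v\big),\,0\Big),\qquad(v,z)\in\R^2\times\R^{d+2}.
$$
This map is smooth, because $F=0$ for $t\le T/4$, and it satisfies \eqref{eq:intro}. For $t<T$ we have $\tilde F(v,\Psi(t^\rho,x))=(F(t,x,v),0)$. Thus $(u_*,S(\cdot)\zeta)$ is the solution with initial value $(0,\zeta)$.
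\end{proof}

\begin{remark}
For $d\ge2$ we have $p_c<3$, so the theorem applies to cubic growth however close $\rho$ is to $1$. Also, $\|u_*(t)\|_q\to\infty$ if $q\ge\rho d/(2\beta)$. Letting $p\downarrow p_c$, we see that the coercivity condition gives no a priori bound in $L^q$ for any $q>2d/d_\rho$. For $d\le2$ this rules out every $q>2$.
\end{remark}

\begin{remark}
Parts (i) and (ii) also hold for the tempered kernel $b_\eta(t)=e^{-\eta t}b(t)$. Indeed, $\tilde u=e^{-\eta t}u_*$ satisfies $\tilde u_t+b_\eta*A\tilde u=e^{-\eta t}(f_*-\eta u_*)$, and this pair again obeys \eqref{eq:local}.
\end{remark}

\subsection{The scalar equation}\label{ss:scalar}
For larger $p$, blow-up needs neither a system nor oscillation. The next theorem includes cubic absorption when $\rho>3/2$.

\begin{theorem}[Blow-up under absorption]\label{thm:scalar}
Let $m=1$, $d\ge2$ and $p>\rho/(\rho-1)$. Then parts {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:blow} hold with real $a$, $f$ and $F$. Moreover, there is a time independent $F\in C^\infty(\overline\cO\times\R)$ with
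$$
c|v|^{p+1}\le-vF(x,v)\le C|v|^{p+1}\qquad\text{for all $x$ and all large }|v|,
$$
such that the solution with $G=0$ and $u_0=0$ is positive, increases in time, and has finite lifetime.
\end{theorem}

\begin{proof}
Now $\beta=1/(p-1)<\rho-1$, and Steps 1--3 above apply to the profile of Proposition \ref{prop:profile}(b). For the last assertion take $T$ so small that $s_1>0$ on $[0,T]$, and put
$$
u(t,x)=e_1(x)\int_0^ts_1(r)\,\dd r+u_*(t,x).
$$
Then $u_t+b*Au=e_1+f_*$, and $u_t>0$ for $x\in\cO$. So the formula $F_1(x,u(t,x))=f_*(t,x)$ defines a function on the closed set
$$
\Sigma=\{(x,v):x\in\overline\cO,\ 0\le v\le u(T,x)\},\qquad\text{where }u(T,x_0)=\infty .
$$
Near each point of $\Sigma$ it has a smooth extension. This extension is zero if $t<T/4$ or $x\notin\supp\chi_2$, and otherwise it is provided by the inverse function theorem. By \eqref{eq:local}, $-F_1(x,v)\asymp v^p$ on $\Sigma$ for large $v$. With slightly worse constants, the same bounds hold for the local extensions on sufficiently small neighbourhoods. Off $\Sigma$ we use a smooth function equal to $-|v|^{p-1}v$ for $|v|\ge1$. A partition of unity now gives a global extension of $F_1$, and $F=e_1+F_1$ has the required properties.
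\end{proof}

\begin{remark}[Cases left open]
We do not decide the border case $p=p_c$. The exponent $p_c$ is optimal for $m\ge2$. For $m=1$ and $d\ge2$ we only know that the threshold lies between $p_c$ and $\rho/(\rho-1)$, and for $m=d=1$ we have no example of blow-up. The examples say nothing about the constant coefficient drift $v-|v|^{p-1}v$, whose monotonicity and translation invariance give additional estimates.
\end{remark}

\section{Appendix}
\subsection{Smoothing estimates}
The first lemma carries the smoothing bounds of \cite{BGK} over to $L^q$.

\begin{lemma}\label{lem:smooth}
Let Assumption \ref{ass:b} hold, $1<q<\infty$ and $0<s<1/\rho$. Then, in the operator norm of $L^q$,
$$
\|A^sS(t)\|+t\|A^s\dot S(t)\|\le C_T\,t^{-\rho s},\qquad0<t\le T .
$$
\end{lemma}

\begin{proof}
The function $\hat b^{1/\gamma}$ has nonnegative real part and is positive on the real axis. Harnack's inequality gives $\hat b(r)\ge cr^{-\gamma}$ for $r\ge1$. Integrating $|\lambda\hat b'/\hat b|\le C$ along circular arcs gives $|\hat b(\lambda)|\asymp\hat b(|\lambda|)$. So $\mu=\lambda/\hat b(\lambda)$ satisfies $|\mu|\le C|\lambda|^\rho$ for $\Re\lambda=1$. Also $|\lambda^l\mu^{(l)}|\le C|\mu|$ for $l\le2$.

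The Laplace transform of $A^sS$ is $H(\lambda)=\lambda^{-1}\mu A^s(\mu+A)^{-1}$. By \eqref{eq:sect} and the moment inequality,
$$
\|H^{(l)}(\lambda)\|\le C|\lambda|^{\rho s-1-l},\qquad\Re\lambda=1,\quad l=0,1,2 .
$$
Let $(\varphi_j)_{j\ge0}$ be a dyadic partition of unity on $\R$, and let $h_j$ be the inverse Fourier transform of $\varphi_j(k)H(1+ik)$. Two integrations by parts give
$$
\|h_j(t)\|+2^{-j}\|\dot h_j(t)\|\le C2^{j\rho s}\min\{1,(2^jt)^{-2}\}.
$$
On eigenfunctions we have $\sum_jh_j(t)=e^{-t}A^sS(t)$ for $t>0$. Since $0<\rho s<1$, summation over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
Choose $s>\sigma$ with $\alpha+\rho s<1$, respectively $\alpha+\rho s<\frac12$. Let $k(t)=A^sS(t)$ for $t>0$ and $k(t)=0$ otherwise. If $1\le r<1/(\rho s)$, then Lemma \ref{lem:smooth}, used separately for $t<h$ and $t>h$, gives
$$
\Big(\int_{-h}^T\|k(t+h)-k(t)\|^r\,\dd t\Big)^{1/r}\le Ch^{1/r-\rho s},\qquad0<h\le T .
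$$
H\"older's inequality with $1/r=1-1/q$ shows that $A^s(S*f)$ is H\"older continuous in $L^q$ of order $1-1/q-\rho s$. Likewise, \eqref{eq:bdg} and H\"older's inequality with $1/r=1/2-1/q$ bound the increments of $A^s(S\diamond g)$ in $L^q(\Omega\times\cO)$ by
$$
Ch^{1/2-1/q-\rho s}\|g\|_{L^q(\Omega\times(0,T)\times\cO;\ell^2)} .
$$
Both convolutions vanish at $t=0$. For large $q$, Kolmogorov's continuity theorem and \eqref{eq:emb} complete the proof.
\end{proof}

\subsection{The singular profiles}
We use the notation of Subsection \ref{ss:blow} and, for $t<0$, the logarithmic time $s=-\log|t|$. Note that $\partial_ts=1/|t|$ and that $s$ does not depend on $x$. We first describe how the memory acts on oscillations.

\begin{lemma}\label{lem:osc}
Let $f\in\cP^\alpha$ with $\alpha<-\gamma$, and let $[f]=\sup R^{-\alpha}(|f|+|tf_t|)$. For $t<0$ and real $\omega$ with $|\omega|\ge1$,
$$
\big|I(fe^{i\omega s})-|t|^\gamma(1+i\omega)^{-\gamma}fe^{i\omega s}\big|\le C|\omega|^{-1}[f]R^{\alpha+\gamma}.
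$$
In particular, $|I(fe^{i\omega s})|\le C|\omega|^{-\gamma}[f]R^{\alpha+\gamma}$.
\end{lemma}

\begin{proof}
Assume $[f]=1$. Parametrize the past by $te^r$, $r>0$, and use $\int_0^\infty r^{\gamma-1}e^{-(1+i\omega)r}\,\dd r=\Gamma(\gamma)(1+i\omega)^{-\gamma}$. The left side becomes $|t|^\gamma\Gamma(\gamma)^{-1}|\int_0^\infty k(r)e^{-i\omega r}\,\dd r|$, where
$$
k(r)=(e^r-1)^{\gamma-1}e^rf(te^r,x)-r^{\gamma-1}e^{-r}f(t,x).
$$
The leading terms cancel at $r=0$, so $k(0+)=0$ and $|k'(r)|\le Cr^{\gamma-1}R^\alpha$ for $r\le1$. For $r\ge1$,
$$
|k(r)|+|k'(r)|\le Ce^{\gamma r}(R+|t|e^r)^\alpha+Ce^{-r}R^\alpha .
$$
As $|t|\le R$, it follows that $|t|^\gamma\int_0^\infty|k'|\le CR^{\alpha+\gamma}$. Now integrate by parts.
\end{proof}

The next lemma is the counterpart of \eqref{eq:range}. It is the only place where the restriction on $\beta$ in Proposition \ref{prop:profile}(a) is used.

\begin{lemma}\label{lem:psi}
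Let $0<\kappa<d_\rho/2$. There is a radial $\psi\in C_c^\infty(\R^d;\C)$ such that $Q(|y|)=\Re(e^{-i\theta}\bar\psi\Delta\psi)(y)$ satisfies $Q(0)>0$ and
$$
\int_0^{r_0}r^{2\kappa-1}Q(r)\,\dd r>0\qquad\text{for all }0<r_0\le\infty .
$$
\end{lemma}

\begin{proof}
We take $\psi=\psi_0\,\chi(r/L)$ with $r=|y|$ and $L$ large, where $\chi$ is the cutoff from the proof of Theorem \ref{thm:blow}. It suffices to show that $Q>0$ on $[0,L]$ and that the integral over $[0,L]$ exceeds $\int_L^{2L}r^{2\kappa-1}|Q|\,\dd r$.

Let $d\ge2$. Put $\nu=(d-2)/2$ and $\lambda=(d/2-\kappa)/\cos\theta$. The hypothesis on $\kappa$ says exactly that $\lambda>\nu$. Let $z=\lambda e^{i\theta}-\nu$, so that $\Re z=1-\kappa$, and let $\psi_0=(1+r^2)^{z/2}$. Then
$$
\frac{\Delta\psi_0}{\psi_0}=\frac{zd+z(z+2\nu)r^2}{(1+r^2)^2},\qquad z(z+2\nu)=\lambda^2e^{2i\theta}-\nu^2 .
$$
Hence, for $r\le L$,
$$
Q(r)=\frac{d(\lambda-\nu\cos\theta)+(\lambda^2-\nu^2)r^2\cos\theta}{(1+r^2)^{1+\kappa}}\ge c(1+r^2)^{-\kappa}.
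$$
The integral over $[0,L]$ is at least $c\log L$. On $[L,2L]$ we have $|Q|\le CL^{-2\kappa}$, which contributes at most $C$.

Let $d=1$, so that $\kappa<\frac12$, and take $\psi_0=L+(1+r^2)^{1/2}$. On $[0,L]$ we have $Q\ge L\cos\theta\,(1+r^2)^{-3/2}$, which contributes at least $cL$. On $[L,2L]$ we have $|Q|\le C$, which contributes at most $CL^{2\kappa}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:profile}{\rm(a)}]
{\em Step 1: the slow field.} Take $\psi$ from Lemma \ref{lem:psi} with $\kappa=2\beta/\rho$. For $\omega\ge1$ put
$$
\phi(t,x)=|t|^{-\beta}\Re\big(e^{i\omega s}\psi(y)\big),\qquad y=x|t|^{-\rho/2},
$$
and $\phi(0,x)=0$. On the support of $\phi$ we have $|t|\asymp R$, so $\phi\in\cP^{-\beta}$. We apply Lemma \ref{lem:osc} to $|t|^{-\beta-\rho}(\Delta\psi)(y)$, and use $(1+i\omega)^{-\gamma}=\omega^{-\gamma}e^{-i\theta}+O(\omega^{-1})$. This gives
$$
2\phi\,I\Delta\phi=\omega^{-\gamma}|t|^{-2\beta-1}\Big(Q(|y|)+\Re\big(e^{-i\theta}e^{2i\omega s}\psi\Delta\psi(y)\big)\Big)+O(\omega^{-1}R^{-2\beta-1}).
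$$
Let $P=I^1(2\phi\,I\Delta\phi)\in\cP^{-2\beta}$ be the integral of this function over the past. After one integration by parts, the oscillating term contributes $O(\omega^{-1}R^{-2\beta})$. Thus
$$
P=\omega^{-\gamma}P_0+O(\omega^{-1}R^{-2\beta}),\qquad P_0=I^1\big(|t|^{-2\beta-1}Q(|y|)\big).
$$
A change of variables shows that
$$
P_0(t,x)=\frac2\rho|x|^{-2\kappa}\int_0^{|y|}r^{2\kappa-1}Q(r)\,\dd r\quad(x\ne0),\qquad P_0(t,0)=\frac{Q(0)}{2\beta}|t|^{-2\beta}.
$$
So $P_0$ is continuous, homogeneous and positive on $\mathbb D$, whence $P_0\asymp R^{-2\beta}$. We fix $\omega$ so large that $P\asymp R^{-2\beta}$.

Replacing $\phi(t,x)$ by $\phi(t,Mx)$ turns $P$ into $M^2P(t,Mx)$. We may therefore assume that $\sup\phi^2/P$ is as small as we wish. Choose $\delta>0$ with $\delta R^{-2\beta}\le P/2$, and let $B_0=(P-\delta R^{-2\beta})^{1/2}$. Then $B_0\in\cP^{-\beta}$, $B_0\asymp R^{-\beta}$, the ratio $|\phi|/B_0$ is uniformly small, and by \eqref{eq:Rt},
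\begin{equation}\label{eq:B0}
\partial_tB_0^2\le2\phi\,I\Delta\phi-cR^{-2\beta-1}.
\end{equation}

{\em Step 2: the layer near $t=0$.} The final profile will oscillate rapidly, with modulus close to $B_0$ and mean $\phi$. To make it smooth at $t=0$, $x\ne0$, we must first switch the oscillation off there.

For large $K$ let $\xi=K|t|/R\in[0,K]$. Then $\xi>4$ on $\supp\phi$. By \eqref{eq:Rt},
\begin{equation}\label{eq:xi}
\xi_t\le-\frac{K-\xi}R\le0,\qquad\nabla\xi=-\xi\,\nabla\log R .
\end{equation}
Fix smooth nondecreasing functions $h,\eta$ on $[0,\infty)$ such that $h(0)=\frac12$, $h'>0$ on $[0,2]$ and $h=1$ on $[3,\infty)$, while $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. Let $J_n$ denote the Bessel functions. Let $j_0$ be the first positive zero of $J_0$, and let $J_0^{-1}$ be the local inverse with $J_0^{-1}(0)=j_0$. Define
$$
B=B_0\,h(\xi),\qquad\mu=\eta(\xi)\,J_0^{-1}(\phi/B_0),\qquad v=B\,J_0(\mu).
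$$
Then $B,v\in\cP^{-\beta}$, $\mu\in\cP^0$ and $v=\phi+B_0H(\xi)$, where $H=hJ_0(j_0\eta)$ vanishes on $[2,\infty)$. By \eqref{eq:xi}, $|\Delta v|\le CR^{-\beta-\rho}$ with $C$ independent of $K$. Hence $|v\,I\Delta v|\le CR^{-2\beta-1}$ uniformly in $K$.

If $\xi(t,x)\ge2$, then $\xi(t',x)\ge2$ for all $t'\le t$. At such a point $v\,I\Delta v=\phi\,I\Delta\phi$. Since $h(\xi)=1$ on $\supp\phi$, \eqref{eq:B0} and \eqref{eq:xi} give
$$
\partial_tB^2\le h(\xi)^2\,\partial_tB_0^2\le2v\,I\Delta v-cR^{-2\beta-1}.
$$
If $\xi\le2$, then \eqref{eq:xi} gives $\partial_tB^2\le(C-cK)R^{-2\beta-1}$. We fix $K$ so large that $\partial_tB^2\le2v\,I\Delta v-cR^{-2\beta-1}$ holds there too. Dividing by $2B$, we arrive at
\begin{equation}\label{eq:sub}
B_t-J_0(\mu)\,I\Delta v\le-cR^{-\beta-1}\qquad\text{on }\mathbb D .
\end{equation}

{\em Step 3: the fast phase.} Recall that $e^{i\mu\sin\vartheta}=\sum_{n\in\mathbb Z}J_n(\mu)e^{in\vartheta}$. Therefore
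$$
\Theta(\mu,\vartheta)=\int_0^\vartheta\big(\cos(\mu\sin\vartheta')-J_0(\mu)\big)\,\dd\vartheta'
$$
is smooth and periodic in $\vartheta$, and $\Theta(0,\cdot)=0$. For large $N$ we set
$$
U=B_Ne^{i\mu\sin Ns},\qquad B_N=B+N^{-1}|t|\,\Theta(\mu,Ns)\,I\Delta v .
$$
Where $\xi\le1$ we have $U=B$, and elsewhere $|t|\asymp R$. Hence $U\in\cP^{-\beta}$, and $|U|=B_N\asymp R^{-\beta}$ for large $N$. With constants independent of $N$,
$$
\partial_tB_N=B_t+\big(\cos(\mu\sin Ns)-J_0(\mu)\big)I\Delta v+O(N^{-1}R^{-\beta-1}).
$$
Since $s$ does not depend on $x$, we also have
$$
\Delta U=\Delta v+\sum_{n\ne0}\Delta\big(BJ_n(\mu)\big)e^{inNs}+O(N^{-1}R^{-\beta-\rho}).
$$
The functions $J_n$ and their derivatives decay rapidly in $n$ on bounded sets. So the quantities $[\Delta(BJ_n(\mu))]$ are summable, and Lemma \ref{lem:osc} gives $I\Delta U=I\Delta v+O(N^{-\gamma}R^{-\beta-1})$. As $v$ is real,
\begin{align*}
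\frac{\Re(\bar U\cL U)}{|U|}&=\partial_tB_N-\cos(\mu\sin Ns)\,I\Delta v+O(N^{-\gamma}R^{-\beta-1})\\
&=B_t-J_0(\mu)\,I\Delta v+O(N^{-\gamma}R^{-\beta-1}).
\end{align*}
For large $N$, \eqref{eq:sub} yields \eqref{eq:profile} for $t<0$, and by continuity on $\mathbb D$.
\end{proof}

The last step uses $\gamma>0$. This is the point at which the construction fails for the heat equation.

\begin{proof}[Proof of Proposition \ref{prop:profile}{\rm(b)}]
Let $V=R^{\gamma-\beta}$. We first show that $\Delta V\ge cR^{-\beta-1}$. By \eqref{eq:R},
$$
2\log|x|=(\rho-1)\log R+\log(R-|t|).
$$
For fixed $t$ the right side is a concave function of $\log R$ with positive derivative. So $\log R$ is a convex function of $\log|x|$ with positive derivative. Since $d\ge2$, we get $\Delta\log R\ge0$ and $\nabla R\ne0$ for $x\ne0$. As $\gamma-\beta>0$, this gives $\Delta V>0$ for $x\neq0$. At $x=0$ we have $\Delta R=2d|t|^{1-\rho}$, so $\Delta V>0$ there as well. The claim follows by homogeneity.

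Now $U_0=I^{1-\gamma}V_t$ belongs to $\cP^{-\beta}$, and $I\Delta U_0=I^1\Delta V_t=\Delta V$. To make this function positive we add a term which varies slowly in space:
$$
U_1(t,x)=U_0(t,x)+\Lambda R(t,\ep x)^{-\beta},\qquad0<\ep\le1 .
$$
We have $\ep^{2/\rho}R(t,x)\le R(t,\ep x)\le R(t,x)$. By \eqref{eq:Rt} we can fix $\Lambda$, independently of $\ep$, such that $U_1\ge R^{-\beta}$ and $\partial_tU_1\ge R^{-\beta-1}$. Furthermore,
$$
|I\Delta U_1-\Delta V|\le C\Lambda\ep^2R(t,\ep x)^{-\beta-1}\le C\Lambda\ep^{2-2(\beta+1)/\rho}R^{-\beta-1}.
$$
The power of $\ep$ is positive because $\beta<\rho-1$. Fix $\ep$ so small that $I\Delta U_1\ge cR^{-\beta-1}$. Finally put $U(t,x)=U_1(t,Mx)$. For large $M$,
$$
\cL U(t,x)=(\partial_tU_1-M^2I\Delta U_1)(t,Mx)\le-cR^{-\beta-1},
$$
and \eqref{eq:profile} follows.
\end{proof}

\end{document}
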